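\documentclass[journal]{IEEEtran}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\myqed}{\hfill $\blacktriangle$}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Zero-Error Capacity of Timing Channels\\ with Several Types of Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a slotted timing channel in which 1) there are $P$ types of
particles, 2) a slot carries at most $N$ particles in total, and 3) delays
range over $\{0,\ldots,K\}$, so that particles can overtake each other.
For $P=1$ the zero-error capacity $C$ is known to be $\log r$, where
$r^{K+1}-r^K=N$. For $P\ge2$ only bounds have been available.
With $L=K+1$ and $W=L\log r$, we prove for all $N,K,P$ that
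\[
 LC=PW-\sum_{i=0}^{K}\log\Big(\Big\lfloor\frac{P+i}{L}\Big\rfloor!\Big)
 +O\Big(\frac{P^3}{W^2}\Big).
\]
For fixed $N,P$ and $K\to\infty$, the last term equals
$-(\pi^2/6+o(1))(P^3-P)/W^2$. We also prove that $LC=b-O(\sqrt b)$, where
$b=\log\binom{NL+P}{P}$, uniformly in all three parameters, and that this
order of error is optimal. A single explicit family of codes with a
linear-time decoder attains all these expressions.
\end{abstract}

\section{Preliminaries}

\IEEEPARstart{K}{ova\v{c}evi\'c} and Popovski \cite{kp} found the zero-error
capacity of the discrete-time particle channel (DTPC), which delays identical
particles by a bounded number of slots. A molecular transmitter, however, may
have several kinds of molecules, and packets in a network differ in content.
If there is at most one particle per slot and the order of particles is
preserved, the capacity with several types was determined by Kova\v{c}evi\'c,
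Stojakovi\'c, and Tan \cite{kst}. The work closest to ours is that of Abadi
Khooshemehr, Gohari, Mirmohseni, and Nasiri-Kenari \cite{abadi}, who allow
reordering and study three input constraints. Their bounds meet when every
type has its own budget per slot. They leave a gap when the budget is shared,
and when a slot may contain only one type.

We treat these two open cases. For both, we obtain the capacity with a
relative error that vanishes as soon as any parameter grows
(Theorem~\ref{th:uniform}). For a shared budget, we extend the formula of
\cite{kp} to $P$ types (Theorem~\ref{th:main}). For long delays, we find the
exact leading term of the loss caused by sharing (Theorem~\ref{th:second}).
We do not obtain a closed formula for every finite choice of the parameters;
see Remark~\ref{rem:open}.

\subsection{The channel model}

\begin{definition}
Let $N,K,P$ be positive integers. An input of length $n$ to the DTPC($N,K,P$)
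is an array ${\bf x}=(x_{t,p})$ of nonnegative integers, $1\le t\le n$,
$1\le p\le P$, with $\sum_p x_{t,p}\le N$ for every $t$. It specifies how
many particles of type $p$ are sent in slot $t$. Each particle receives a
delay in $\{0,\ldots,K\}$, and every combination of delays is possible. The
output lists the number of arrivals of each type in slots $1,\ldots,n+K$.

We call this the \emph{mixed} channel. In the \emph{unmixed} channel, the
particles sent in a slot must also be of one type. \myqed
\end{definition}

Two inputs are \emph{confusable} if they have a common output. A
\emph{zero-error code} is a set of inputs of one length, no two of which are
confusable. Appending $K$ empty slots makes its codewords safe to concatenate.
The zero-error capacity $C$ is the $\limsup$ of
$\frac1n\log|\mathcal C|$ over the largest such codes of length $n$.
A statement applies to both channels unless one of them is named.

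\subsection{Notation and definitions}

Logarithms are natural. Constants in $O(\cdot)$ are absolute, except in the
proof of Theorem~\ref{th:second}. We write
$X_p(t)=\sum_{s\le t}x_{s,p}$, which is constant for $t\ge n$. Put $L=K+1$.
\emph{Block} $i$ consists of slots $(i-1)L+1,\ldots,iL$.

Let $r>1$ solve $r^{K+1}-r^K=N$, and put $W=L\log r$. Then
\begin{equation}\label{eq:r}
 1-1/r=Nr^{-L},\qquad e^W-1\le NL\le We^W ,
\end{equation}
because $r^L-1\le Lr^K(r-1)$ and $1-1/r\le\log r$. In particular,
$\frac12\log(NL)\le W\le\log(1+NL)$. We will use the geometric distribution
\begin{equation}\label{eq:geom}
 \Pr\{\xi=k\}=Nr^{-L-k},\qquad k\ge0.
\end{equation}
Its mean is $1/(r-1)$, and its variance is $r/(r-1)^2\le L^2/W^2$, since
$r^{1/2}-r^{-1/2}\ge\log r$.

The numbers $P_i=\lfloor(P+i)/L\rfloor$, $0\le i\le K$, split $P$ into $L$
nearly equal parts. We set
\[
 \Phi=\sum_{i=0}^K\log(P_i!).
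\]
This is the minimum of $\sum_i\log(j_i!)$ over $L$-tuples of nonnegative
integers with sum $P$. It is zero if $P\le L$.

\section{Zero-error codes for the DTPC with $P$ types}

\subsection{Round-robin construction}

The types take turns in cyclic order: turn $k=1,2,\ldots$ belongs to the type
congruent to $k$ modulo $P$. The \emph{current} turn is the first one that has
not been closed. Slot $t$ is filled as follows, starting with room $R=N$.
\begin{enumerate}
\item If the type of the current turn has closed a turn in one of the slots
$t-K,\ldots,t$, go to the next slot.
\item Otherwise choose $i\in\{0,\ldots,R\}$ and send $i$ particles of that type.
\item If $i=R$, leave the turn open and go to the next slot. If $i<R$, close
the turn, replace $R$ by $R-i$, and return to step~1).
\end{enumerate}
In the unmixed channel we also go to the next slot after closing a turn with
$i>0$. Let $\mathcal C(n)$ be the set of all inputs of length $n$ obtained in
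this way. For $P=1$ they are built from the words $N$ and $i\circ0^K$, $i<N$,
and we recover the construction of \cite{kp}, apart from padding.

Define weights $w_j$ by
\[
 G(z)=\sum_{j\ge0}w_jz^j=
 \begin{cases}(1-z)^{-N}&\text{(mixed)},\\[1mm]
 \dfrac{1+(N-1)z}{1-z}&\text{(unmixed)}.\end{cases}
\]
Thus $w_0=1$, and for $j\ge1$ we have $w_j=\binom{N-1+j}{j}$ and $w_j=N$,
respectively. Call a sequence of nonnegative integers \emph{admissible} if any
$L$ or fewer consecutive terms have sum at most $P$. (These are the lattice
points in dilates of the consecutive coordinate polytopes of \cite{ayyer}.)

\begin{proposition}\label{prop:size}
$|\mathcal C(n)|=\sum w_{j_1}\cdots w_{j_n}$, where the sum is over all
admissible sequences $(j_1,\ldots,j_n)$.
\end{proposition}
\begin{IEEEproof}
A type makes at most one choice per slot, so different sequences of choices
give different inputs. Let $j_t$ be the number of turns closed in slot $t$.
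Step~1) ends the slot exactly when $P$ turns have been closed in slots
$t-K,\ldots,t$. Hence the possible sequences $(j_t)$ are the admissible ones.

Given the past and $j_t=j$, the slot is determined by the $j$ choices that
close turns, since a further choice, if any, must be $i=R$. In the mixed
channel these are arbitrary nonnegative integers with sum below $N$. In the
unmixed channel the last is below $N$ and the others are zero. In both cases
there are $w_j$ possibilities.
\end{IEEEproof}

Consider the matrix indexed by admissible $K$-tuples, with entry $w_j$ from
$(j_1,\ldots,j_K)$ to $(j_2,\ldots,j_K,j)$ when $j_1+\cdots+j_K+j\le P$, and
zeros elsewhere. It is primitive, as the zero tuple has a loop and
communicates with every tuple. Let $\rho$ be its Perron eigenvalue. Then
$|\mathcal C(n)|/\rho^n$ has a positive finite limit. For $P=1$ we get $\rho=r$.

\subsection{Rate of the codes}

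We estimate $\rho$ using three families of admissible sequences.

\begin{lemma}\label{lem:periodic}
(a) For the mixed channel, and also for the unmixed one if $P\le L$, we have
$L\log\rho\ge P\log N-\Phi$.

(b) If $\ell$ is an integer with $1\le\ell\le L/P$, then
$(L+\ell-1)\log\rho\ge P\log(N\ell)$.

(c) If $P\ge L$, then $\rho\ge N$.
\end{lemma}
\begin{IEEEproof}
For (a), repeat $P_0,\ldots,P_K$ periodically and use
$w_{P_i}\ge N^{P_i}/P_i!$. For (b), put a single $1$ anywhere in each of the
disjoint intervals $i(L+\ell-1)+(p-1)\ell+\{1,\ldots,\ell\}$, $i\ge0$,
$1\le p\le P$. Ones with the same $p$ are at least $L$ apart, so the sequence
is admissible. For (c), take $j_t=1$ for all $t$.
\end{IEEEproof}

Let $\Omega=\{y\in\mathbb R^P:y_1<\cdots<y_P<y_1+1\}$.

\begin{lemma}\label{lem:walk}
Let $P\le L$ and $a_p=p\lfloor L/P\rfloor$. Let $S^1,\ldots,S^P$ be
independent random walks from $0$ with step distribution \eqref{eq:geom}. Let
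$\pi_m$ be the probability that $((a_p+S_i^p)/L)_{p\le P}\in\Omega$ for all
$0\le i\le m$. Then
\[
 L\log\rho\ge PW+\limsup_{m\to\infty}\tfrac1m\log\pi_m .
\]
\end{lemma}
\begin{IEEEproof}
We may assume $\rho<r^P$. For a path counted by $\pi_m$, the times
$\tau_{i,p}=a_p+iL+S^p_i$ increase strictly in the lexicographic order of
$(i,p)$. Their set $T$ therefore determines the path. Its indicator is
admissible, because $\tau_{i+1,p}-\tau_{i,p}\ge L$. With $n=\max T\ge mL$, the
probability of the path is
\[
 \prod_pN^mr^{-(\tau_{m,p}-a_p)}\le N^{|T|}r^{-P(n-2L)}.
\]
Proposition~\ref{prop:size} gives
$\pi_m\le r^{2PL}\sum_{n\ge mL}|\mathcal C(n)|r^{-Pn}$. This is at most
$(\rho/r^P)^{mL}$ times a factor independent of $m$.
\end{IEEEproof}

In what follows, $c$ and $\delta_0$ are the absolute constants of
Lemma~\ref{lem:strip} in the Appendix.

\begin{lemma}\label{lem:tilt}
Let $0<z<1$, and let the distribution $w_jz^j/G(z)$ have mean $\mu$ and
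variance $\sigma^2$. If $L\mu=P-2\delta$ with $\delta\ge\delta_0$, then
\[
 L\log\rho\ge\log\frac{G(z)^L}{z^P}-2\delta\log\frac1z
 -\frac{cL\sigma^2}{\delta^2}.
\]
\end{lemma}
\begin{IEEEproof}
The distribution is that of a sum of $N$ independent geometric variables, or
of independent geometric and Bernoulli variables. Draw $j_1,\ldots,j_n$
independently from it. If $|j_1+\cdots+j_t-t\mu|\le\delta$ for all $t$, the
sequence is admissible, and $\prod_tw_{j_t}$ is at least
$G(z)^nz^{-(n\mu-\delta)}$ times its probability. Sum over these sequences and
apply Lemma~\ref{lem:strip}.
\end{IEEEproof}

\subsection{Decoding algorithm}

The receiver repeats the steps of the encoder. Let $Y_p(t)$ count the arrivals
of type $p$ up to slot $t$. Suppose that all choices have been recovered up to
one made by type $p$ in slot $t$ with room $R$. Then this choice is
\[
 i=\min\{R,\;Y_p(t+K)-X_p(t-1)\}.
\]
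Indeed, everything sent by slot $t$ has arrived by slot $t+K$, so the
difference is at least $i$. If $i<R$, type $p$ is silent in slots
$t+1,\ldots,t+K$, and the difference equals $i$.

There are at most $n+P\lceil n/L\rceil$ choices, so decoding takes time linear
in $n$. In particular, $\mathcal C(n)$ is zero-error and
\begin{equation}\label{eq:lower}
 C\ge\log\rho .
\end{equation}

\section{Upper bounds on the size of zero-error codes}

Following Shannon \cite{shannon}, we label the inputs so that inputs with
equal labels are confusable. The number of labels then bounds the size of
every zero-error code.

\begin{lemma}\label{lem:conf}
Inputs ${\bf x},{\bf x}'$ are confusable if the intervals
$[X_p(t),X_p(t+K)]$ and $[X'_p(t),X'_p(t+K)]$ intersect for all $p$ and all
$1\le t\le n$.
\end{lemma}
\begin{IEEEproof}
If one input sends its $k$th particle of type $p$ in slot $t$, the other sends
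its $k$th particle of that type by slot $t+K$. Deliver both at the later of
the two sending times.
\end{IEEEproof}

\subsection{Labeling by blocks}

For $t$ in block $i$ we have $X_p(t)\le X_p(iL)\le X_p(t+K)$. We can therefore
label an input by the number of particles of each type in each block. This
gives the elementary bound
\begin{equation}\label{eq:block}
 LC\le b,
\end{equation}
where $e^b$ is the number of possible contents of a block:
\[
 e^b=\begin{cases}\binom{NL+P}{P}&\text{(mixed)},\\[1mm]
 \sum_s\binom Ps\binom LsN^s&\text{(unmixed)}.\end{cases}
\]
The second line counts the vectors $(v_p)$ with
$\sum_p\lceil v_p/N\rceil\le L$ by their number $s$ of nonzero entries. In
both cases $e^b$ is the sum of the coefficients of $z^0,\ldots,z^P$ in
$G(z)^L$; for the second, write $G(z)=1+Nz/(1-z)$. Hence
\begin{equation}\label{eq:chernoff}
 e^b\le G(z)^Lz^{-P},\qquad 0<z<1.
\end{equation}
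Also $b\le P\log(e(NL+P)/P)$. For $P>L$ we have $\Phi\le P\log(2P/L)$, and so
\begin{equation}\label{eq:bphi}
 b\le P\log N-\Phi+P\log\Big(2e\Big(1+\frac{P}{NL}\Big)\Big).
\end{equation}

For large $N$ a better labeling removes almost all of the last term. It uses
the fact that two large emissions of one type at distance at most $K$ make the
exact count between them unnecessary.

\begin{proposition}\label{prop:largeN}
If $P\ge L$ and $N\ge256^L$, then
\[
 LC\le P\log N-\Phi+\frac{16P^2}{L}N^{-1/(4L)}+18P^5N^{-1/4}.
\]
\end{proposition}
\begin{IEEEproof}
It suffices to consider lengths $n=mL$. Put $q=\lceil\sqrt N\rceil$,
$a=\lceil P/L\rceil$, and $N'=N+3PLq$.

\emph{The label.} Fix a type and omit its index. Slot $t$ is \emph{heavy} if
$x_t\ge q$. A block without heavy slots is \emph{light} and has shape
$\emptyset$. Otherwise the \emph{shape} of block $i$ is $(u_i,v_i)$, the
positions in $\{1,\ldots,L\}$ of its first and last heavy slots. Block $i<m$
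is \emph{blurred} if neither it nor block $i+1$ is light and $u_{i+1}<v_i$.

The label contains all shapes. If block $i$ is not blurred, it also contains
$A_i=X(iL)$. If block $i$ is blurred, put $s=(i-1)L+v_i$ and
$s'=iL+u_{i+1}\le s+K$, and record instead
\[
 A_i=q\lfloor X(s)/q\rfloor,\qquad A_i'=q\lceil X(s'-1)/q\rceil .
\]
As $s$ and $s'$ are heavy, $A_i\in[X(s-1),X(s)]$ and
$A'_i\in[X(s'-1),X(s')]$. For $t$ in block $i$, the interval $[X(t),X(t+K)]$
thus contains $A_i$ if $t<s$, and $A'_i$ if $t\ge s$. By
Lemma~\ref{lem:conf}, inputs whose labels agree for all types are confusable.

\emph{Labels with given shapes.} Put $A_0=0$ and $d_i=A_i-A_{i-1}$. We always
have $X((i-1)L)\le A_i\le X(iL)\le A_i+Lq$. Hence $d_i$ is nonnegative and
exceeds the number of particles in block $i$ by at most $Lq$. Given the
earlier records, we count those of block $i$.
\begin{itemize}
\item A light block has $d_i\le2Lq$, giving at most $3L^2q$ possibilities.
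\item A blurred block has at most $LN/q+L+1\le3Lq$ values of $A_i$, and
$A'_i-A_i\in\{0,q,\ldots,Kq\}$. This again gives at most $3L^2q$ possibilities.
\item Call the other blocks \emph{regular}, and put $h_i=v_i-u_i$. Then
$d_i\le(h_i+1)N+2Lq$, giving at most $2^{h_i}N'$ possibilities.
\end{itemize}
Let $j_u$ be the number of types for which block $i$ is regular of shape
$(u,u)$. They share their only heavy slot, so their values $d_i$ sum to at
most $N+2j_uLq$. Together they have at most $(N')^{j_u}/j_u!$ possibilities.
Moreover,
\[
 \prod_u\frac1{j_u!}\le e^{-\Phi}a^{P-\sum_uj_u}.
\]
To see this, repeatedly increase a smallest $j_u$ by one until the sum is $P$;
each step multiplies $\prod_uj_u!$ by at most $a$.

Give a regular block weight $1$ if $h_i=0$ and $a2^{h_i}$ otherwise. Give any
other block weight $\eta=3aL^2q/N$. Let $\Sigma$ be the sum, over the shape
sequences of one type, of the product of these weights. We have shown that the
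number of labels is at most
\begin{equation}\label{eq:labels}
 \big((N')^Pe^{-\Phi}\big)^m\,\Sigma^P .
\end{equation}

\emph{Summation over shapes.} In a maximal run of regular blocks we have
$u_i\le v_i\le u_{i+1}$. Put $g_i=u_i-v_{i-1}$, or $g_i=u_i-1$ at the start of
a run. These numbers are nonnegative, and $\sum(g_i+h_i)\le K$ in each run.

Let $y=N^{-1/(4L)}\le1/4$. If $k$ blocks are not regular, there are at most
$k+1$ runs, so $y^{\sum(g_i+h_i)-K(k+1)}\ge1$. Multiply each term of $\Sigma$
by this factor. A shape sequence is determined by listing $(g_i,h_i)$ for each
regular block and one of at most $L^2$ shapes for each other block. Therefore
\begin{align*}
 \Sigma&\le y^{-K}\Big[\frac1{1-y}\Big(1+\frac{2ay}{1-2y}\Big)
 +L^2\eta y^{-K}\Big]^m\\
 &\le y^{-K}\big[1+8ay+12P^4N^{-1/4}\big]^m ,
\end{align*}
where we used $aL\le2P$, $q\le2\sqrt N$, and $y^{-K}\le N^{1/4}$. Insert this
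in \eqref{eq:labels}, use $\log(N'/N)\le6P^2N^{-1/2}$, and let $m\to\infty$.
\end{IEEEproof}

\subsection{Sequential labeling}\label{sec:seq}

The next labeling applies the greedy reduction of \cite{kp} to each type, and
saves information whenever two types compete for the same slots. Put
$D=\lceil\log4/\log r\rceil$. Starting from $Z_p(0)=0$, we construct integers
satisfying
\begin{equation}\label{eq:inv}
 X_p(t)\le Z_p(t)\le X_p(t+K).
\end{equation}
In each slot a type is \emph{active}, unless it is \emph{resting} or
\emph{paused} by the rules below. In the latter cases $Z_p(t)=Z_p(t-1)$.
\begin{enumerate}
\item An active type gives the \emph{answer}
\[
 i=\min\{N,\;X_p(t+K)-Z_p(t-1)\},
\]
and $Z_p(t)=Z_p(t-1)+i$. If $i<N$, it rests for the next $K$ slots.
\item If two types have both answered $N$ in each of the slots
$t-2D+1,\ldots,t$, a \emph{collision} is declared at the end of slot $t$. In
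the lexicographically first such pair we select the first type with
$Z_p(t)-X_p(t)\ge DN$, and pause it for the next $D$ slots.
\end{enumerate}
Rule~1) preserves \eqref{eq:inv}, since $X_p(t)\le Z_p(t-1)+N$, and since
$i<N$ implies $Z_p(t)=X_p(t+K)$. The type in rule~2) exists: over the $2D$
slots, the two values $Z_p$ grew by $4DN$ in total, while at most $2DN$
particles were sent. The pause preserves \eqref{eq:inv} because at most $DN$
particles are sent during it.

The label is the list of answers and selections. It determines all $Z_p(t)$,
so Lemma~\ref{lem:conf} applies.

To count labels, generate one at random by the same rules. Answers are
independent, equal to $N$ with probability $1/r$ and to each $i<N$ with
probability $r^{-L}$; see \eqref{eq:r}. Selections are made by a fair coin.
Let $\kappa_n$ be the number of collisions in $n$ slots.

\begin{proposition}\label{prop:seq}
A zero-error code of length $n$ has at most
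$r^{P(n+K+D)}\,\E\,2^{-\kappa_n}$ codewords.
\end{proposition}
\begin{IEEEproof}
An answer $N$ accounts for one slot of its type, any other answer for $L$
slots, and a pause for $D$ slots. The total for each type is at most $n+K+D$.
A label with $\kappa$ collisions thus has probability at least
$2^{-\kappa}r^{D\kappa-P(n+K+D)}\ge2^{\kappa}r^{-P(n+K+D)}$. Multiply by
$2^{-\kappa}$ and sum over labels.
\end{IEEEproof}

Ignoring the collisions, we recover the bound that corresponds to separate
budgets \cite{abadi}:
\begin{equation}\label{eq:product}
 LC\le PW .
\end{equation}

\section{Zero-error capacity of the DTPC with $P$ types}

By \eqref{eq:lower} and \eqref{eq:product}, $\log\rho\le C\le P\log r$. For
$P=1$ the two sides coincide, which is the capacity theorem of \cite{kp}. The
general case is as follows.

\begin{theorem}\label{th:main}
For the mixed channel and all $N,K,P\ge1$,
\[
 LC=PW-\Phi+O(P^3/W^2).
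\]
The same formula holds for $L\log\rho$. If $P\le L$, both statements also hold
for the unmixed channel.
\end{theorem}
\begin{IEEEproof}
We first bound $\rho$ from below. Suppose that
$\delta=\lfloor L/P\rfloor/3\ge\delta_0$, so that $\Phi=0$ and
$\delta\ge L/(6P)$. The walks of Lemma~\ref{lem:walk} meet the condition there
if each stays within $\delta$ of its mean. Their step variance is at most
$L^2/W^2$, so Lemma~\ref{lem:strip} gives
$L\log\rho\ge PW-36cP^3/W^2$.

Otherwise $L=O(P)$. We then use Lemma~\ref{lem:periodic}(a) and
\[
 0\le W-\log N=\log\frac r{r-1}\le\frac1{r-1}\le\frac{2L^2}{W^2}.
\]

For $P\le L$ the upper bound is \eqref{eq:product}, so let $P>L$. If
$P\ge W/12$, then \eqref{eq:block}, \eqref{eq:bphi}, and $W\le NL$ give
\[
 LC-PW+\Phi\le P(2+P/W)=O(P^3/W^2).
\]
If $P<W/12$, then $r>2$ and $\log N\ge W-\log2\ge W/2\ge6L$.
Proposition~\ref{prop:largeN} applies and yields
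\[
 LC-PW+\Phi\le\frac{16P^2}{L}e^{-W/(8L)}+18P^3W^2e^{-W/8}.
\]
Both terms are $O(P^3/W^2)$, by $e^{-x}\le2/x^2$ and $e^{-x}\le24/x^4$,
respectively.
\end{IEEEproof}

For fixed $P$, this determines the number $e^{LC}$ of messages per block up to
a factor $1+o(1)$, however $N+K$ tends to infinity. For example, if $K$ is
fixed, then $e^{LC}\sim N^P/(P_0!\cdots P_K!)$.

The next theorem identifies the error term for long delays. It shows that the
order $P^3/W^2$ cannot be reduced.

\begin{theorem}\label{th:second}
Fix $P$, and let $K\to\infty$ with $\log N=o(K)$. For both channels,
\[
 LC=PW-\Big(\frac{\pi^2}6+o(1)\Big)\frac{P^3-P}{W^2},
\]
and the same formula holds for $L\log\rho$.
\end{theorem}
\begin{IEEEproof}
Assume $P\ge2$ and put $\lambda=\pi^2(P^3-P)/6$. In this proof $O(1)$ may
depend on $P$ only. By \eqref{eq:r}, $W\to\infty$ and $r\to1$. Hence the mean
$\mu$ and the standard deviation of \eqref{eq:geom} are both asymptotic to
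$L/W$. Also $D=o(L)$ and $r^D\to4$. The fourth moment of $W\xi/L$ is bounded,
so the invariance principle for triangular arrays applies to a walk $S$ with
these steps:
\begin{equation}\label{eq:donsker}
 s\mapsto\big(S_{\lfloor sW^2\rfloor}-sW^2\mu\big)/L
\end{equation}
converges in law to standard Brownian motion.

\emph{Brownian motions on a circle.} We recall some facts on non-colliding
motions; see \cite{hobson}. Let $V$ be standard Brownian motion in
$\mathbb R^P$, and let $\zeta$ be its exit time from $\Omega$. Modulo the
direction $(1,\ldots,1)$, the set $\Omega$ is a bounded simplex. The function
$\prod_{p<p'}\sin\pi(y_{p'}-y_p)$ is positive inside it and vanishes on its
boundary. It is a multiple of $\det(e^{2\pi\mathrm iky_p})_{k,p}$, where
$k=-\frac{P-1}2,\ldots,\frac{P-1}2$. It is therefore the principal Dirichlet
eigenfunction of $-\frac12\nabla^2$, with eigenvalue
$2\pi^2\sum_kk^2=\lambda$. Fix a closed ball $U$ inside the simplex, centered
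at $(p/P)_{p\le P}$. The eigenfunction expansion of the heat kernel shows, for
$T\ge1$, that
\begin{gather}
 \sup_{y\in\Omega}\Pr\nolimits_y\{\zeta\ge T\}\le e^{-\lambda T+O(1)},
 \label{eq:bmup}\\
 \inf_{y\in U}\Pr\nolimits_y\{\zeta>T,\ V(T)\in\operatorname{int}U\}
 \ge e^{-\lambda T-O(1)}.\label{eq:bmlow}
\end{gather}

\emph{Lower bound.} Fix $T$. For large $K$, the rescaled walk of
Lemma~\ref{lem:walk} starts in $U$. By \eqref{eq:donsker}, \eqref{eq:bmlow},
and compactness, from any point of $U$ it stays in $\Omega$ for
$\lfloor TW^2\rfloor$ steps and ends in $U$ with probability at least
$e^{-\lambda T-O(1)}$. Iterating this and applying Lemma~\ref{lem:walk} gives
\[
 \limsup_{K\to\infty}W^2(PW-L\log\rho)\le\lambda+O(1)/T .
\]
Now let $T\to\infty$.

\emph{Upper bound.} The random labeling of Section~\ref{sec:seq} is a finite
Markov chain. Its state lists, for each type, the remaining rest or pause and
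the number of immediately preceding slots with answer $N$, capped at $2D$. Put
$n_0=\lfloor TW^2L\rfloor$. We claim that
\begin{equation}\label{eq:claim}
 \limsup_{K\to\infty}\ \max_{\text{initial state}}\E\,2^{-\kappa_{n_0}}
 \le e^{-\lambda T+O(1)}.
\end{equation}
The Markov property and Proposition~\ref{prop:seq} then give
$\liminf W^2(PW-LC)\ge\lambda-O(1)/T$, which finishes the proof.

Give type $p$ a clock $H_p(t)$. It stands still when the type is paused or
answers $N$, and advances by one in all other slots. Choose
$H_p(0)\in\{0,\ldots,K\}$ so that the type rests in slot $t+1$ exactly when
$L$ does not divide $H_p(t)$. Take maximizing initial states in
\eqref{eq:claim}; we may pass to a subsequence on which all $H_p(0)/L$
converge.

Let each type read its answers from its own independent list, and let $H_p^0$
be the clock obtained from that list without pauses. On the event
$\kappa_{n_0}<k_0$ we have
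\begin{equation}\label{eq:couple}
 |H_p(t)-H_p^0(t)|\le k_0D,\qquad t\le n_0 .
\end{equation}
The clocks $H^0_p$ are independent. After its initial rest, each runs through
cycles in which it stands still for a time distributed as \eqref{eq:geom} and
then advances for $L$ slots. Put $\nu=L/(L+\mu)\to1$. Over $m$ cycles,
$H^0_p(t)-\nu t$ changes by $-\nu(S_m-m\mu)$. In probability, uniformly for
$s\le T$, there are $(s+o(1))W^2$ cycles by time $sW^2L$, and the change
within any cycle or the initial rest is $o(L)$. By \eqref{eq:donsker}, the
processes
\[
 s\mapsto\big(H^0_p(\lfloor sW^2L\rfloor)-\nu sW^2L\big)/L
\]
converge jointly to independent standard Brownian motions $V_p$, with some
starting points.

By \eqref{eq:bmup}, outside an event of probability $e^{-\lambda T+O(1)}$,
some difference $V_p-V_{p'}$ hits an integer $k$ before time $T$. Almost surely
it then crosses $k$ infinitely often before $T$. Fix $J$. For a small enough
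$\varepsilon>0$, at the cost of a further probability $1/J$, it lies
alternately above $k+\varepsilon$ and below $k-\varepsilon$ at $J+1$ times
before $T$. This is an open condition on paths. Hence, with probability at
least $1-e^{-\lambda T+O(1)}-1/J-o(1)$, some $H^0_p-H^0_{p'}$ crosses a level
$kL$ at least $J$ times with margin $\varepsilon L$.

If also $\kappa_{n_0}<k_0$, then by \eqref{eq:couple} the difference
$H_p-H_{p'}$ does so with margin greater than $3D+1$, for large $K$. This
difference changes by at most one per slot. When it leaves the value $kL$, one
clock stands still, so both clocks are multiples of $L$ at the start of that
slot. Call $t$ an \emph{encounter} if at least two types are not resting in
slot $t+1$. We have found $J$ encounters before $n_0-3D$, more than $3D$ apart.

At an encounter, the next $3D$ entries in the lists of two such types all
equal $N$ with conditional probability $r^{-6D}\ge5^{-6}$. In that case a
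collision occurs within $3D$ slots. Otherwise any current pause would end
within $D$ slots, and both types would answer $N$ in the remaining $2D$ slots,
triggering rule~2).

Select encounters greedily, each more than $3D$ after the previous one. These
are stopping times, and the $3D$-slot intervals following them are disjoint.
Comparison with a binomial variable gives
\begin{align*}
 \E\,2^{-\kappa_{n_0}}\le{}&2^{-k_0}+e^{-\lambda T+O(1)}+1/J\\
 &+\Pr\{\operatorname{Bin}(J,5^{-6})<k_0\}+o(1).
\end{align*}
Letting $K$, then $J$, and then $k_0$ tend to infinity proves
\eqref{eq:claim}.
\end{IEEEproof}

When there are many types, the block bound \eqref{eq:block} becomes the better
approximation. Put $M=NL$ for the mixed channel and $M=L$ for the unmixed one.
Put $Q=\min\{P,M\}$ and $\Lambda=\log(2+NL/P)$.

\begin{theorem}\label{th:uniform}
For both channels and all $N,K,P\ge1$,
\[
 0\le b-LC\le b-L\log\rho
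 =O\big(\min\{\sqrt b,\,(Q\Lambda^2)^{1/3}\}\big).
\]
In particular, $C\sim b/L$ whenever $N+K+P\to\infty$.
\end{theorem}
\begin{IEEEproof}
Let $\Delta=b-L\log\rho$. The formulas for $e^b$ give $e^b\ge2^Q$ and
$e^b\ge(NL/P)^Q$, so $b\ge Q\Lambda/2$. It thus suffices to show that $\Delta$
is both $O(\sqrt{Q\Lambda})$ and $O((Q\Lambda^2)^{1/3})$. The last assertion
then follows from $e^b\ge\max\{NL,P\}$.

For $\delta_0\le\delta\le P/4$, choose $z$ in Lemma~\ref{lem:tilt} with
$L\mu=P-2\delta$. This is possible because $\mu$ varies continuously from $0$
to $\infty$. Put $g=z/(1-z)$. Each geometric summand has mean $g$ and variance
$g(1+g)$, and the Bernoulli summand has mean at most $\min\{1,(N-1)g\}$. Hence
\[
 Mg\le L\mu\le\min\{NLg,\,M(g+1)\},
\]
and $L\sigma^2\le P(1+g)$. By \eqref{eq:chernoff},
\begin{equation}\label{eq:delta}
 \Delta\le2\delta\log(1+1/g)+cP(1+g)/\delta^2 .
\end{equation}
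Let $P_*$ be an absolute constant so large that both choices of $\delta$ below
lie in $[\delta_0,P/4]$.

\emph{Case 1: $P\ge P_*$ and $P>4M$.} Here $P/(4M)\le g\le P/M$. Taking
$\delta=P/(4M^{2/3})$ in \eqref{eq:delta} gives $\Delta=O(Q^{1/3})$.

\emph{Case 2: $P\ge P_*$ and $\Lambda\le P\le4M$.} Here $g\le4$ and
$\log(1+1/g)\le2\Lambda$. Taking $\delta=\delta_0(P/\Lambda)^{1/3}$ gives
$\Delta=O((Q\Lambda^2)^{1/3})$, which suffices since $\Lambda\le4Q$.

\emph{Case 3: all other parameters.} Now $P=O(Q)$ and $P=O(\Lambda)$, so it is
enough to prove $\Delta=O(P\log(2+\Lambda/P))$. If $P\le L$, use
Lemma~\ref{lem:periodic}(b) with
$\ell=\max\{1,\lfloor L/(P+\Lambda)\rfloor\}$. Since $(\ell-1)/L\le1/\Lambda$
and $\log(N\ell)\le\Lambda$, we obtain
\[
 L\log\rho\ge P\log(N\ell)-P\ge P\log\frac{NL}{2e(P+\Lambda)},
\]
while $b\le P\log(2eNL/P)$. If $P>L$, then $\Delta=O(P)$. For the mixed channel
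this follows from Lemma~\ref{lem:periodic}(a) and \eqref{eq:bphi}. For the
unmixed channel it follows from Lemma~\ref{lem:periodic}(c) and
$e^b\le N^L4^P$.
\end{IEEEproof}

Since $\Lambda=O(W)$, the mixed channel satisfies
\[
 LC=\begin{cases}PW-\Phi+o(P),&P/W\to0,\\ b-o(P),&P/W\to\infty.\end{cases}
\]
The change of behavior when $P$ is of order $\log(NL)$ is a property of the
channel, as the next statement shows.

\begin{proposition}
Let $N=1$, so that the two channels coincide. If $P\le W/6$, then
$LC\le b-P$. If $20W\le P\le L$, then $LC\le PW-\Phi-P$. Moreover, the uniform
error $O(\sqrt b)$ in Theorem~\ref{th:uniform} cannot be replaced by
$o(\sqrt b)$.
\end{proposition}
\begin{IEEEproof}
In both ranges $P\le L$, so $(L/P)^P\le e^b\le(2eL/P)^P$. As $r<2$, we also
have $L/W\le e^W=r/(r-1)\le2L/W$. Therefore
\[
 P\log\frac W{2P}\le b-PW\le P\log\frac{2eW}P .
\]
The first two claims follow from \eqref{eq:product} and \eqref{eq:block}. For
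$P=\lfloor W/6\rfloor$ and $K\to\infty$ we have $b=O(P^2)$ and $b-LC\ge P$,
which proves the third.
\end{IEEEproof}

\begin{remark}\label{rem:open}
One might expect that $C=\log\rho$ for all parameters, but this is false. For
$N=K=1$, the matrix defining $\rho$ has the positive eigenvector with entries
$\sin\frac{(P+1-j)\pi}{2P+3}$, $0\le j\le P$, and
\[
 \rho=\Big(2\sin\frac{\pi}{4P+6}\Big)^{-1}\sim\frac{2P}\pi .
\]
On the other hand, Bereg, Haghpanah, Malouf, and Sudborough \cite{bereg} showed
that there are $n!/2^{\lfloor n/2\rfloor}$ permutations of $n$ symbols at
pairwise $\ell_\infty$ distance at least $2$. Choose $n=\lfloor\sqrt P\rfloor$
distinct types, send one particle of each at the times given by such a
permutation, and append an empty slot. This gives
$C\ge\log(P/\sqrt2)-o(1)$, which exceeds $\log\rho$ for large $P$. The exact
capacity for fixed $N$, $K$, and $P\ge2$ remains open. \myqed
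\end{remark}

\appendices
\section{Confining a random walk}

The following is a small-deviation estimate of the kind studied by
Mogul'skii \cite{mog}. We give a proof because its constants must not depend
on the step distribution.

\begin{lemma}\label{lem:strip}
There are absolute constants $c$ and $\delta_0\ge1$ with the following
property. Let $S_t$ be a random walk from $0$ whose step is a finite sum of
independent Bernoulli and geometric variables, with mean $\mu$ and variance
$\sigma^2>0$. For every $\delta\ge\delta_0$,
\[
 \liminf_{n\to\infty}\frac1n\log
 \Pr\Big\{\max_{t\le n}|S_t-t\mu|\le\delta\Big\}\ge-\frac{c\sigma^2}{\delta^2}.
\]
\end{lemma}
\begin{IEEEproof}
Put $c_1=1/2750$, $\varepsilon^2=c_1/480$, and $\delta_0=10/\varepsilon$. Let
$h=\lceil\varepsilon^2\delta^2/\sigma^2\rceil$, $v=h\sigma^2$, and
$d=\varepsilon\delta/10$, so that $1\le d\le\sqrt v/10$.

A Bernoulli or geometric variable of variance $s$ has fourth cumulant at most
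$s+6s^2$. Hence $F=(S_h-h\mu)/\sqrt v$ satisfies $\E F^4\le10$. H\"older's
inequality gives $\E F^+=\frac12\E|F|\ge1/(2\sqrt{10})$. Since
\[
 \E F^+\le0.1+10\Pr\{0.1<F\le10\}+\E F^4/1000,
\]
we get $\Pr\{0.1<F\le10\}\ge1/250$. This event involves at most $11\sqrt v$
values of $S_h$, so one of them has probability at least $c_1/\sqrt v$. The
same holds for $-F$. The law of $S_h$ is a convolution of log-concave
sequences, hence unimodal. Thus every integer within $\sqrt v/10$ of $h\mu$
has probability at least $c_1/\sqrt v$. Consequently, $S_h-h\mu$ lies in each
of $[0,d]$ and $[-d,0]$ with probability at least $c_1d/(2\sqrt v)$.

In each group of $h$ steps, require the centered increment to lie in whichever
of these intervals points toward zero. This keeps $|S_t-t\mu|\le d$ at all
multiples of $h$.

If $\sigma\ge\varepsilon\delta$, then $h=1$, and each step succeeds with
probability at least $c_1\varepsilon\delta/(20\sigma)$. This is at least
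$e^{-c\sigma^2/\delta^2}$ for a suitable absolute $c$.

If $\sigma<\varepsilon\delta$, then $v\le2\varepsilon^2\delta^2$, and each
group succeeds with probability at least $c_1/30$. By Kolmogorov's inequality,
the centered walk moves by more than $\delta/2$ within a group with probability
at most $8\varepsilon^2=c_1/60$. The required probability is therefore at least
$(c_1/60)^{\lceil n/h\rceil}$, and $1/h\le\sigma^2/(\varepsilon\delta)^2$.
\end{IEEEproof}

\end{document}
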